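\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[small]{caption}
\usepackage[hidelinks]{hyperref}

\newcommand{\MMS}{\mathsf{MMS}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Online MMS Allocation of Chores: Breaking the Barrier of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Indivisible chores arrive online and must be assigned irrevocably to $n$ agents with additive costs, and the total cost of each agent is known in advance.
Zhou, Bai and Wu (ICML 2023) gave a $(2-1/n)$-competitive algorithm with respect to the maximin share (MMS).
They asked where in $[1.585,2)$ the optimal ratio lies, and whether the problem is harder than for identical agents.
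We give a deterministic algorithm with competitive ratio $1.8+1.8/(2n-1)$, to our knowledge the first ratio that stays bounded away from $2$.
The same guarantee holds when the shares are known instead of the totals.
We also prove a lower bound of $1+1/\sqrt2-O(1/n)\approx 1.707$, so general costs are strictly harder than identical costs.
For two agents we improve the competitive ratio from $\sqrt2$ to $7/5$.
\end{abstract}

\section{Introduction}

When tasks are handed to workers as they come in, each task has to be placed before the next one is seen, and the workers may disagree about how demanding it is.
A natural benchmark for a worker is her \emph{maximin share} (MMS)~\cite{Budish11}.
This is the optimal makespan of all tasks on $n$ identical machines, with her own costs as processing times.
An online algorithm is $\rho$-competitive if every agent always ends with cost at most $\rho$ times her share.

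Without information about the future, the trivial ratio $n$ cannot be improved~\cite{SS25,STWZ25}.
Zhou, Bai and Wu~\cite{ZBW23} studied the \emph{normalized} model, in which the total cost of every agent is known.
For identical agents this is semi-online load balancing, whose optimal ratio for large $n$ is about $1.585$~\cite{AH12,KKG15}.
For general additive costs, Zhou et al.\ obtained the ratio $2-1/n$, and for two agents they placed the optimal ratio in $[15/11,\sqrt2]$.
The overview of Chen and Tan~\cite{CT26} from June 2026 still lists $[1.585,\,2-1/n]$ and $[15/11,\sqrt2]$ as the best known ranges.

The closest later result is due to Chen and Zhu~\cite{CZ26}.
In their model the algorithm is told the shares of some agents, and they achieve the ratio $2-1/\lceil (n+1)/2\rceil$ when more than $(n+1)/2$ shares are known.
Both this ratio and $2-1/n$ tend to $2$, which leaves open whether any smaller constant is attainable.

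\subsection{Our Results}

Our main result answers this question: there is a polynomial-time algorithm with competitive ratio
\[
\frac95\cdot\frac{2n}{2n-1}=1.8+\frac{1.8}{2n-1}
\]
(Corollary~\ref{cor:main}).
This is below $2-1/n$ for $n\ge10$ and below $2-1/\lceil (n+1)/2\rceil$ for $n\geq14$.
Using the algorithm of~\cite{ZBW23} for $n\le 9$, we get a ratio below $1.9$ for every $n$.
The algorithm needs only an upper bound on each total cost, so it also applies when all shares are known and the totals are not.

On the negative side, no algorithm has a ratio below $\max\{1.586,\ 1+1/\sqrt2-7/n\}$ when $n\ge 17$ (Corollary~\ref{cor:lower}).
This separates general costs from identical costs, and so settles a question of~\cite{ZBW23}.
Finally, we give a $7/5$-competitive algorithm for two agents (Theorem~\ref{thm:two}).
All results concern deterministic algorithms, and Table~\ref{tab:results} compares them with earlier work.

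\begin{table}[htb]
\centering
\caption{Bounds on the optimal competitive ratio for chores with normalized costs.}
\label{tab:results}
\begin{tabular}{|c||cc|cc|}
\hline
 & \multicolumn{2}{c|}{Previous} & \multicolumn{2}{c|}{This paper}\\ \hline
 & Lower & Upper & Lower & Upper\\ \hline\hline
$n\to\infty$ & $1.585$~\cite{AH12} & $2$~\cite{ZBW23} & $1+1/\sqrt2\approx1.707$ & $1.8$\\ \hline
$n=2$ & $15/11$~\cite{ZBW23} & $\sqrt2$~\cite{ZBW23} & -- & $7/5$\\ \hline
\end{tabular}
\end{table}

\paragraph{Techniques.}
We build on three known ideas.
The first is the greedy rule of~\cite{ZBW23}: if each item goes to the cheapest active agent, then the total cost of the last active agent bounds everything allocated.
The second is to hold some agents in reserve for one arbitrary item each, as Chen and Zhu~\cite{CZ26} do.
The third is to bound the optimal makespan by counting or weighting large items, which is standard in semi-online scheduling and bin stretching~\cite{AR01,BSSV16,KKG15}.

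The difficulty is that the agents do not agree on which items are large.
We therefore freeze certain agents and offer them every item that could use up another agent.
Each refusal shows that the item is large for \emph{all} frozen agents.
A potential function ensures that either the greedy rule finishes the instance, or enough agents are frozen to finish it themselves.

\subsection{Other Related Works}

For identical agents with known total cost, the optimal ratio for $n=2$ is $4/3$~\cite{KKST97}.
Identical agents with a known share give the bin stretching problem of Azar and Regev~\cite{AR01}.
For goods, known totals allow no positive MMS guarantee when $n\ge3$~\cite{ZBW23}, whereas known shares allow the optimal guarantee $(1+o(1))/\ln n$~\cite{BEF26,CZ26}.
The latter two papers use greedy rules with agent-dependent weights, and so does the last phase of our algorithm.

\section{Preliminaries}

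Let $N$ be a set of $n\ge 2$ agents and $M$ a set of $m$ chores, also called items.
Agent $i$ has an additive cost function $c_i:2^M\to\mathbb R_{\ge0}$.
The instance is \emph{normalized} if $c_i(M)=n$ for all $i$.
An allocation is a partition $(X_1,\dots,X_n)$ of $M$, in which $X_i$ goes to agent $i$.

\begin{definition}[MMS for Chores]
The maximin share of agent $i$ is $\MMS_i=\min\max_{j}c_i(Y_j)$, where the minimum ranges over all partitions $(Y_1,\dots,Y_n)$ of $M$.
An allocation is $\rho$-MMS if $c_i(X_i)\le\rho\cdot\MMS_i$ for every $i\in N$.
\end{definition}

Clearly $\MMS_i\ge c_i(M)/n$, and $\MMS_i\ge c_i(e)$ for every item $e$.

\paragraph{Online Setting.}
An adaptive adversary presents the items one at a time, each with its $n$ costs.
The algorithm must assign an item for good before it sees the next one, and it is not told $m$.
It is $\rho$-competitive if its final allocation is always $\rho$-MMS.
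During the execution, $X_i$ is the current bundle of agent $i$ and $x_i=c_i(X_i)$ is her \emph{load}.
Ties are broken arbitrarily.

Let $\mu_i=\max\{1,\MMS_i\}$.
Given a target ratio $\rho$, an assignment to agent $i$ is \emph{safe} if her load afterwards is at most $\rho\mu_i$.
Since $c_i(e)\le\mu_i$, we have the following.

\begin{observation}\label{obs:safe}
Assigning $e$ to agent $i$ is safe if $x_i+c_i(e)\le\rho$, or if $x_i\le(\rho-1)\mu_i$.
\end{observation}

\section{General Number of Agents}

\subsection{Online Approximation Algorithm}\label{sec:alg}

In Sections~\ref{sec:alg} and~\ref{sec:analysis} the target ratio is $1.8$, and costs are scaled so that
\begin{equation}\label{eq:total}
c_i(M)\le n-\tfrac12\qquad\text{for all }i\in N.
\end{equation}
An item $e$ \emph{fits} agent $i$ if $x_i+c_i(e)\le1.8$.
Each agent is \emph{free} until the algorithm gives her an item that it designates as her \emph{key item}.
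From then on she is \emph{occupied}.
A free agent will always have load at most $0.8$, so she can safely take any item.

The algorithm has three phases and halts whenever the input ends.
For each item it applies the first applicable rule of the current phase.

\paragraph{Phase 1: Assigning Roles.}
We partition the agents into \emph{active} agents $A$, \emph{reserved} agents $R$, \emph{holders} $H$, \emph{spent} agents $S$ and \emph{done} agents $D$.
Initially $A=N$.
The holders are the frozen agents mentioned in the introduction.
One holder is \emph{younger} than another if she received her key item later.
Define the potential
\[
\Theta=0.3\,(|A|-|R|)+0.035\,(|D|+2|R|)+0.33\,|S|-\sum_{j\in H}(1-x_j).
\]
Phase 1 continues as long as $|A|-|R|\ge3$ and $\Theta\ge0.03$.
When $e$ arrives, we \emph{select} an agent $i\in A$ minimizing $c_i(e)$, and we call $p(e)=c_i(e)$ the \emph{price} of $e$.
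\begin{itemize}
\item[(1a)] If $x_i+p(e)\le0.8$, give $e$ to $i$. If her load is now at least $0.27$, move her to $R$.
\item[(1b)] If $e$ fits some holder, give it to the youngest holder it fits and move that holder to $S$.
\item[(1c)] Give $e$ to $i$ as her key item. Move her to $H$ if her load is now at most $1.035$, and to $D$ otherwise.
\end{itemize}
A subscript $0$ denotes the value of a set or of $\Theta$ at the end of Phase 1.
Let $k_0=|A_0|-|R_0|$.

\paragraph{Phase 2: Filling the Active Agents.}
We now fill the active agents and pass overflowing items to holders and reserved agents.
A counter $\tau$, initially $\tau_0=\lfloor(k_0-1)/2\rfloor$, limits the number of holders that we use.
When $e$ arrives, we again select $i\in A$ minimizing $c_i(e)$ and set $p(e)=c_i(e)$.
\begin{itemize}
\item[(2a)] If $i$ is free and $x_i+p(e)\le0.8$, or if $i$ is occupied and $e$ fits her, give $e$ to $i$.
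\item[(2b)] If $\tau\ge1$ and $e$ fits some holder, give it to the youngest holder it fits and move that holder to $S$. Decrease $\tau$ by one and remove $i$ from $A$. If $i$ is free, add her to $R$.
\item[(2c)] If $i$ is free, give her $e$ as her key item. She stays in $A$.
\item[(2d)] If $R\ne\emptyset$, give $e$ as a key item to some agent of $R$, who leaves $R$. Remove $i$ from $A$.
\item[(2e)] If $|A|\ge2\tau+2$, remove $i$ from $A$ and process $e$ again, with a new selected agent and price.
\item[(2f)] End Phase 2. If $A$ contains a free agent, give her $e$ as her key item. Otherwise leave $e$ to Phase 3.
\end{itemize}

\paragraph{Phase 3: Finishing with the Holders.}
All quantities in this paragraph are fixed at the start of Phase 3.
Let $k$ be the number of free agents and let $g=k+1$.
Name the holders $0,1,\dots,u$ from oldest to youngest.
Lemma~\ref{lem:budget} will show that holders exist and that $g<u$.
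For each holder $i$ let
\[
z_i=1.8-x_i\in[0.765,1)
\qquad\text{and}\qquad
r_i=n-\tfrac12-\sum_{j\in N}c_i(X_j).
\]
By~\eqref{eq:total}, $r_i$ is an upper bound on her cost for the unallocated items.
If some $r_i$ is zero, we give all of them to $i$.

Otherwise, form the $q=\lfloor(u-g)/2\rfloor$ pairs $\{1,2\},\{3,4\},\dots,\{2q-1,2q\}$.
In each pair, a holder with the larger value of $z_i/r_i$ becomes a \emph{worker} and the other becomes a \emph{helper}.
Holder $0$ is a helper, and holders $2q+1,\dots,u$ are workers.
A helper is \emph{unused} until she receives an item in this phase.

When $e$ arrives, select a worker $i$ minimizing $c_i(e)/r_i$ among the workers who have not retired.
If $e$ fits $i$, give it to her.
Otherwise $i$ \emph{retires}, and we place $e$ as follows.
\begin{itemize}
\item[(3a)] If $e$ fits some unused helper, give it to the youngest unused helper it fits.
\item[(3b)] If there is a free agent, give her $e$ as her key item.
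\item[(3c)] Give $e$ to the oldest unused helper.
\end{itemize}

\begin{theorem}\label{thm:main}
Under~\eqref{eq:total}, the algorithm allocates all items in $O(mn+n^2)$ time, and every agent $i$ ends with $c_i(X_i)\le1.8\cdot\max\{1,\MMS_i\}$.
\end{theorem}

\begin{corollary}\label{cor:main}
For normalized instances there is a $\frac95\cdot\frac{2n}{2n-1}$-competitive algorithm.
The same ratio is achievable if the algorithm knows every $\MMS_i$ instead of every $c_i(M)$.
\end{corollary}
\begin{proof}
In the first case, scale $c_i$ so that $c_i(M)=n-\frac12$.
In the second case, an agent with share zero can take everything, and otherwise we scale so that $\MMS_i=\frac{2n-1}{2n}$.
In both cases~\eqref{eq:total} holds and $\MMS_i\ge\frac{2n-1}{2n}$, so $\mu_i\le\frac{2n}{2n-1}\MMS_i$.
\end{proof}

\subsection{Analysis}\label{sec:analysis}

Every assignment outside rule (3c) either fits its recipient or goes to a free agent, and is therefore safe.
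It remains to show that the algorithm never runs out of agents and that rule (3c) is safe.
We begin with some direct consequences of the rules.

\begin{observation}\label{obs:basic}
The following statements hold.
\begin{itemize}
\item[(i)] Items placed by (1b) or (1c) have price above $0.53$. The key item of a done agent has price above $0.765$. Every holder has load in $(0.8,1.035]$ until Phase 3 begins.
\item[(ii)] We have $k_0\ge1$ and $\Theta_0\ge-0.5$. If $\tau_0\geq 1$, then $\Theta_0<0.03$.
\item[(iii)] Throughout Phase 2, all free agents lie in $A\cup R$, and $|A|-|R|\ge2\tau+1$. In particular $A\neq\emptyset$. When (2f) is reached, $R=\emptyset$, $|A|=2\tau+1$, and the selected agent is occupied.
\end{itemize}
\end{observation}
\begin{proof}
Part (i) holds because active agents have load below $0.27$ in Phase 1.

For (ii), the initial values are $|A|-|R|=n$ and $\Theta=0.3n$.
One step decreases $|A|-|R|$ by at most $2$.
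Rule (1a) decreases $\Theta$ by $0$ or $0.53$, rule (1b) increases it, and rule (1c) decreases it by less than $0.5$.
If $\tau_0\ge1$ then $k_0\ge3$, so the phase ended because $\Theta<0.03$.

For (iii), rule (2b) decreases $|A|-|R|$ by at most $2$ and decreases $\tau$ by $1$.
Rule (2d) changes neither quantity.
Rule (2e) is used only when $R=\emptyset$ and $|A|\ge2\tau+2$.
The remaining statements follow from the order of the rules.
\end{proof}

The next lemma explains the potential: if the holders accept $\tau_0$ items, then Phase 2 finishes the instance.

\begin{lemma}\label{lem:tau}
If rule (2f) is reached, then $\tau\ge1$ at that moment.
\end{lemma}
\begin{proof}
Suppose that $\tau=0$.
Then $A=\{\ell\}$ for an agent $\ell$ who has been active from the start.
Hence $c_\ell(M)$ is at least the total price of the items seen so far, including the current one.

Charge the price of each Phase 1 item to its recipient.
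Charge the final price of each Phase 2 item to the last agent selected for it.
An agent $j\in H_0$ is charged her load $x_j$ at the end of Phase 1.
Agents in $R_0$, $D_0$ and $S_0$ are charged at least $0.27$, $1.035$ and $0.8+0.53=1.33$, respectively.

Every agent in $A_0$ is charged more than $0.8$.
She is charged more than $1.8$ if she is $\ell$, if she left $A$ by (2d), or if she left $A$ by (2b) while occupied.
Since $R$ is now empty, rule (2d) was applied once for each agent of $R_0$ and once for each free agent who left $A$ by (2b).
Rule (2b) was applied $\tau_0$ times.
Thus at least $|R_0|+\tau_0+1\ge|R_0|+k_0/2$ agents of $A_0$ are charged more than $1.8$, and
\[
c_\ell(M)>\sum_{j\in H_0}x_j+0.27|R_0|+1.035|D_0|+1.33|S_0|+0.8|A_0|+|R_0|+\frac{k_0}2
=n+\Theta_0 .
\]
The equality uses $n=|A_0|+|R_0|+|H_0|+|S_0|+|D_0|$ and $|A_0|=|R_0|+k_0$.
As $\Theta_0\ge-0.5$, this contradicts~\eqref{eq:total}.
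\end{proof}

From now on we assume that Phase 3 is reached.
By Lemma~\ref{lem:tau}, we had $\tau\ge1$ throughout Phase 2.
So in the first two phases an item became a key item only if it fit no current holder.

At the start of Phase 3, let $t=|S|$ and let $d$ be the number of occupied agents outside $H\cup S$.
We show that $g$, $d$ and $t$ are bounded in terms of the room that the holders have left.

\begin{lemma}\label{lem:budget}
At the start of Phase 3 we have $H\ne\emptyset$, $g<u$, and
\begin{equation}\label{eq:budget}
0.3g+0.035d+0.33t<\sum_{i=1}^u(z_i-0.8).
\end{equation}
\end{lemma}
\begin{proof}
Let $t'=t-|S_0|=\tau_0-\tau$ be the number of applications of (2b).
When (2f) is reached, there are at most $2\tau$ free agents, and the rule occupies one of them if any exists.
Since $\tau\ge1$, in either case
\[
k\le2\tau-1\le k_0-2t'-2.
\]
Put $d_0=|D_0|+2|R_0|$.
The set $H\cup S$ does not change in Phase 2, so $k+d=k_0+d_0$.
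It follows that
\[
0.3k+0.035d=0.265k+0.035(k_0+d_0)\le0.3k_0+0.035d_0-0.53(t'+1).
\]
Each of the $t'$ holders spent in Phase 2 had load above $0.8$.
Hence $\Theta_0<0.03$ gives
\[
0.3k_0+0.035d_0+0.33|S_0|<0.03+0.2t'+\sum_{j\in H}(1-x_j).
\]
Combining the last two inequalities, we obtain
\[
0.3k+0.035d+0.33t<\sum_{j\in H}(1-x_j)-0.5 .
\]
In particular $H\ne\emptyset$.
Holder $0$ contributes less than $0.2$ to the sum, and holder $i\ge 1$ contributes $z_i-0.8$.
This gives~\eqref{eq:budget}, which in turn implies $0.3g<0.2u$.
\end{proof}

Next we bound the cost that a holder can still see.

\begin{lemma}\label{lem:view}
For every $i\in\{1,\dots,u\}$,
\[
r_i\le g-1.3+0.235t+(1-z_i)\,d+\sum_{j=1}^{i}(z_j-0.8)+(u-i)(1-z_i).
\]
\end{lemma}
\begin{proof}
Write $r_i=-\frac12+\sum_{j\in N}(1-c_i(X_j))$ and consider an occupied agent $j$.
If $j$ received her key item after $i$ did, then that item did not fit $i$, so $c_i(X_j)>z_i$.
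Otherwise, $j$ received all her items up to and including her key item as the selected agent, at times when $i$ was active.
Then $c_i(X_j)$ is at least the load of $j$ just after her key item.
This load exceeds $1.035$ if $j$ is done, exceeds $0.8$ if $j$ is spent, and equals $1.8-z_j$ if $j$ is a holder.

Therefore $1-c_i(X_j)$ is at most
\begin{itemize}
\item $1$ for each of the $g-1$ free agents;
\item $\max\{0.2,1-z_i\}\le0.235$ for each of the $t$ spent agents;
\item $0.2$ for holder $0$, $z_j-0.8$ for holders $1\le j\le i$, and $1-z_i$ for holders $j>i$;
\item $1-z_i$ for each of the other $d$ agents.
\end{itemize}
Summing these bounds proves the lemma.
\end{proof}

Together, the two lemmas show that the workers have enough room for the rest of the instance.

\begin{lemma}\label{lem:capacity}
If all $r_i$ are positive, then the set $P$ of workers satisfies $\sum_{i\in P}z_i/r_i\ge1$.
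\end{lemma}
\begin{proof}
Let $w_i=\frac12$ for $1\le i\le u-g$, and $w_i=1$ for $u-g<i\le u$.
Unless stated otherwise, sums range over $1,\dots,u$.
Define
\[
W=\sum_i w_i=\frac{u+g}2,\qquad Z=\sum_i w_iz_i,\qquad \omega=1-\frac ZW>0 .
\]
By the choice of workers and the Cauchy--Schwarz inequality,
\[
\sum_{i\in P}\frac{z_i}{r_i}\ \ge\ \sum_i\frac{w_iz_i}{r_i}\ \ge\ \frac{Z^2}{\sum_i w_iz_ir_i}.
\]
So it suffices to prove $\sum_i w_iz_ir_i\le Z^2$.

Multiply the bound of Lemma~\ref{lem:view} by $w_iz_i$ and sum over $i$.
We first treat its last two terms.
Each index $j$ contributes $w_jz_j(z_j-0.8)\le0.2w_j$, and each pair $i<j$ contributes
\[
w_jz_j(z_i-0.8)+w_iz_i(1-z_i)\le0.2w_j .
\]
To see this inequality, note that $w_i\le w_j$.
If $z_i\ge0.8$, the left side is at most $w_j(z_i-0.8)+w_j(1-z_i)$.
If $z_i<0.8$, it is at most $w_j\cdot0.765\cdot0.235$.
The total contribution of the last two terms is thus at most
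\[
0.2\sum_j jw_j=0.2\Big(W^2-\frac{g^2}2+\frac W2\Big)\le0.2W^2+1.3Z .
\]
By concavity, $\sum_i w_iz_i(1-z_i)\le\omega Z$.
Altogether,
\begin{equation}\label{eq:quad}
\sum_i w_iz_ir_i\le Z\,(g+\omega d+0.235t)+0.2W^2 .
\end{equation}

\begin{claim}\label{claim:lp}
We have $\omega\le0.2$ and $g+\omega d+0.235t\le(0.8-1.2\omega-0.25\omega^2)\,W$.
\end{claim}
\begin{proof}
Let $B=\sum_i(z_i-0.8)$.
Since $\sum_i w_i(z_i-0.8)=(0.2-\omega)W$ and $-0.035\le z_i-0.8\le0.2$,
\begin{align*}
B&=(0.2-\omega)W+\tfrac12\textstyle\sum_{i\le u-g}(z_i-0.8)\le(0.2-\omega)W+0.2(W-g),\\
B&=2(0.2-\omega)W-\textstyle\sum_{i>u-g}(z_i-0.8)\le2(0.2-\omega)W+0.035g.
\end{align*}
Substituting these bounds into~\eqref{eq:budget} gives
\begin{align}
0.5g+0.035d+0.33t&\le(0.4-\omega)W,\label{eq:I}\\
0.265g+0.035d+0.33t&\le(0.4-2\omega)W.\label{eq:II}
\end{align}
Inequality~\eqref{eq:II} shows that $\omega\le0.2$.

Suppose that $a,b\ge0$ satisfy $0.5a+0.265b\ge1$ and $0.035(a+b)\ge\omega$.
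Then $a+b\ge2$.
Adding $a$ times~\eqref{eq:I} to $b$ times~\eqref{eq:II} yields
\[
g+\omega d+0.235t\le VW,\qquad\text{where } V=a(0.4-\omega)+b(0.4-2\omega).
\]
It remains to choose such $a,b$ with $V\le0.8-1.2\omega-0.25\omega^2$.
\begin{itemize}
\item If $\omega\le0.07$, take $a=2$ and $b=0$. Then $V=0.8-2\omega$, which suffices.
\item If $0.07\le\omega\le7/53$, make both conditions on $a,b$ tight.
That is, $a+b=\omega/0.035$ and $b=(\omega/0.07-1)/0.235$.
Both $a$ and $b$ are nonnegative in this range, and
\[
V=\tfrac{5160}{329}\,\omega-\tfrac{4200}{47}\,\omega^2\le15.684\,\omega-89.36\,\omega^2 .
\]
So we need $89.11\,\omega^2-16.884\,\omega+0.8\ge0$.
This holds because $16.884^2<285.1<4\cdot89.11\cdot0.8$.
\item If $7/53\le\omega\le0.2$, take $a=0$ and $b=\omega/0.035$.
Since $\omega>0.13$, we get $V=\omega(0.4-2\omega)/0.035\le0.52$, while $0.8-1.2\omega-0.25\omega^2\ge0.55$.\qedhere
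\end{itemize}
\end{proof}

For $\omega\le0.2$ we have $1/(1-\omega)\le1+\omega+1.25\omega^2$.
Claim~\ref{claim:lp} therefore gives
\[
g+\omega d+0.235t\le\Big(1-\omega-\frac{0.2}{1-\omega}\Big)W=Z-\frac{0.2W^2}Z .
\]
By~\eqref{eq:quad}, $\sum_i w_iz_ir_i\le Z^2$, as required.
\end{proof}

\begin{lemma}\label{lem:defined}
Phase 3 allocates every remaining item.
\end{lemma}
\begin{proof}
We may assume that all $r_i$ are positive.
Suppose that all workers retire, and let $\ell$ be the last to do so.
The items for which worker $i$ was selected in Phase 3, including the one that made her retire, cost her more than $z_i$ in total.
Each such item $e$ satisfies $c_\ell(e)/r_\ell\ge c_i(e)/r_i$.
By Lemma~\ref{lem:capacity}, the items of Phase 3 then cost $\ell$ more than $r_\ell\sum_{i\in P}z_i/r_i\ge r_\ell$, a contradiction.

Hence a worker can always be selected, and at most $|P|-1=u-q-1\le q+g$ items reach rules (3a)--(3c).
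Each of them uses up one helper or one free agent.
There are $(q+1)+k=q+g$ such agents, so one of the three rules can always be carried out.
\end{proof}

Finally, we show that when no free agent is left, the oldest unused helper has a large share.
This is where we use the priority given to younger holders, and the pairing of consecutive holders.

\begin{lemma}\label{lem:count}
Every assignment made by rule (3c) is safe.
\end{lemma}
\begin{proof}
Suppose that (3c) is about to give $e$ to helper $j$.
Her load $x_j\le1.035$ has not changed since she received her key item.
Give an item \emph{weight} $1$ if its cost to $j$ exceeds $0.765$, weight $\frac12$ if this cost lies in $(0.53,0.765]$, and weight $0$ otherwise.
An item that does not fit $j$ has weight $1$.
By Observation~\ref{obs:basic}(i), an item placed by (1b) or (1c) while $j$ was active has weight at least $\frac12$.
In particular, $X_j$ has weight at least $\frac12$.

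All agents are occupied, since (3b) does not apply.
Consider an agent $\ell\ne j$.
If $\ell$ received her key item after $j$ did, then that item did not fit $j$, so $X_\ell$ has weight at least $1$.
Otherwise her key item has weight at least $\frac12$, and there are four cases.
\begin{itemize}
\item \emph{$\ell$ is done.} Her key item has weight $1$, by Observation~\ref{obs:basic}(i).
\item \emph{$\ell$ is spent.} When she received the item that made her spent, $j$ was either active or a younger holder. In the latter case the item did not fit $j$. In both cases it has weight at least $\frac12$, so $X_\ell$ has weight at least $1$.
\item \emph{$\ell$ is an older helper.} She has been used, by (3a) or (3c), for an item that did not fit $j$. So $X_\ell$ has weight at least $\frac32$.
\item \emph{$\ell$ is an older worker.} Then $X_\ell$ has weight at least $\frac12$.
\end{itemize}
If $j$ is holder $0$, the last two cases do not occur.
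If $j$ belongs to the $h$-th pair, there are exactly $h$ older helpers and at most $h$ older workers.
Thus the bundles of the agents $\ell\ne j$ have total weight at least $n-1$.
Adding $X_j$ and the item $e$, which does not fit $j$, gives total weight at least $n+\frac12$.

Consequently, every partition of $M$ into $n$ bundles has a bundle of weight at least $\frac32$.
Such a bundle contains either three items of positive weight, or an item of weight $1$ and another item of positive weight.
Hence
\[
\MMS_j>\min\{3\cdot0.53,\ 0.765+0.53\}=1.295 .
\]
Now $x_j\le1.035<0.8\cdot1.295<0.8\mu_j$, and the assignment is safe by Observation~\ref{obs:safe}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first two phases can always be carried out by Observation~\ref{obs:basic}, and the third by Lemmas~\ref{lem:budget} and~\ref{lem:defined}.
All assignments are safe by Observation~\ref{obs:safe} and Lemma~\ref{lem:count}.
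Each application of a rule takes $O(n)$ time, and rule (2e) is applied at most $n$ times in total.
\end{proof}

\subsection{Lower Bound on the Competitive Ratio}

As in the lower bound of Albers and Hellwig~\cite{AH12}, we begin with equal items that occupy all but a constant number of agents.
We then use three items on which the agents disagree.
They are just too costly for the loaded agents, and so costly for the two empty agents that neither can take two of them.

\begin{theorem}\label{thm:lower}
Let $n\ge4$, $\rho\ge3/2$ and $\nu=1+(3\rho-2)/n$.
If $2(\rho-1)(\rho\nu-1)\le1$, then no online algorithm for normalized instances with $n$ agents has a competitive ratio smaller than $\rho$.
\end{theorem}
\begin{proof}
We scale the costs so that every agent has total cost $n\nu=n-2+3\rho$.
Let $s=\rho\nu-1$.
The hypotheses give $s\le1$, and hence $\rho\nu\le2$ and $\rho,\nu\le2$.
They also give $2s\ge3\nu-2\ge\nu>1$.

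We use the following way to end an instance.
Suppose that no agent has seen cost above $n\nu$, and that the items so far can be split into $n$ bundles, each costing agent $i$ at most $K$, where $K\ge\nu$.
The adversary appends $n$ items, one for each bundle, that bring her total to $n\nu$ and keep every bundle at cost at most $K$.
The other agents' costs for these items are chosen to complete their totals.
Then $\MMS_i\le K$, so the competitive ratio is at least $x_i/K$.

The adversary first presents $n-2$ items of cost $1$ to everybody.
If some agent receives two of them, we end with $K=\nu$ and obtain the ratio $2/\nu\ge\rho$.
Otherwise $n-2$ agents are \emph{loaded} with one item each, and two agents are \emph{empty}.
The adversary continues as in Table~\ref{tab:lower}.
No total exceeds $n\nu$, because $4s\le4<3\rho$.

\begin{table}[htb]
\centering
\begin{tabular}{c|c|c|c|c}
 & $e_1,\dots,e_{n-2}$ & $e_{n-1}$ & $e_n$ & $e_{n+1}$\\ \hline
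loaded agents & $1$ & $s$ & $s$ & $2s$\\ \hline
empty agents & $1$ & $\rho$ & $\rho$ & $\rho$
\end{tabular}
\caption{The hard instance. It is ended early if a loaded agent receives a second item.}
\label{tab:lower}
\end{table}

If a loaded agent receives $e_{n-1}$ or $e_n$, she has seen at most $n$ items, each of cost at most $1$.
We end with $K=\nu$ and obtain the ratio $(1+s)/\nu=\rho$.

If a loaded agent receives $e_{n+1}$, we put $e_{n-1}$ and $e_n$ in one bundle and every other item in its own bundle.
We end with $K=2s$ and obtain the ratio $1+1/(2s)\ge\rho$.

In the remaining case, one of the two empty agents receives two of the last three items and has load at least $2\rho$.
We put $e_1$ and $e_2$ in one bundle and every other item in its own bundle.
Ending with $K=2$ gives a ratio of at least $\rho$.
\end{proof}

\begin{corollary}\label{cor:lower}
For $n\ge17$, every online algorithm has competitive ratio at least $\max\{1.586,\ 1+1/\sqrt2-7/n\}$.
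\end{corollary}
\begin{proof}
For $\rho=1.586$ and $n\ge17$ we have $\rho\nu-1<0.844$, and $2\cdot0.586\cdot0.844<1$.
This proves the first bound, which is the larger one for $n\le28$.

For $n\ge29$, take $\rho=(1+1/\sqrt2)\cdot n/(n+4)\ge3/2$.
Since $\nu\le1+4/n$, both $\rho-1$ and $\rho\nu-1$ are at most $1/\sqrt2$, so Theorem~\ref{thm:lower} applies.
Finally, $\rho\ge1+1/\sqrt2-7/n$.
\end{proof}

For identical agents, the algorithm of Kellerer, Kotov and Gabay~\cite{KKG15} has ratio about $1.585$, and below $1.586$, for every $n$.
Hence general costs are strictly harder than identical costs for every $n\ge17$.

\section{Two Agents}

The $\sqrt2$-competitive algorithm of~\cite{ZBW23} favors a fixed agent by a fixed factor.
We keep this biased comparison, but choose the agent and the factor only after a short greedy stage.
In this section $c_1(M)=c_2(M)=2$, so $\mu_i=\MMS_i$, and the target ratio is $7/5$.
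Let $y_1=c_1(X_2)$ and $y_2=c_2(X_1)$.

\paragraph{A $7/5$-Competitive Algorithm.}
As soon as $y_i\ge3/5$ for some agent $i$, the algorithm \emph{closes} and gives all future items to $i$.
Until then it proceeds in two stages.
\begin{itemize}
\item \emph{Stage 1.} While both loads are below $1/5$, give each item to an agent for whom it is cheapest.
When the stage ends, name the agents so that $x_1\ge1/5>x_2$.
Record $a=x_1$, $b=x_2$ and $\lambda=(3-5b)/(2-5b)>1$.
\item \emph{Stage 2.} Give $e$ to agent $1$ if $c_1(e)\le\lambda c_2(e)$ and $x_1+c_1(e)\le7/5$. Otherwise give it to agent $2$.
\end{itemize}

\begin{theorem}\label{thm:two}
For two agents with normalized costs, the algorithm returns a $7/5$-MMS allocation in $O(m)$ time.
\end{theorem}
\begin{proof}
Assignments after closing are safe, because the recipient $i$ ends with load $2-y_i\le7/5$.
Assignments in Stage 1, and those to agent $1$ in Stage 2, are safe by Observation~\ref{obs:safe}.
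It remains to show that $x_2\le2/5$ whenever agent $2$ is about to receive an item in Stage 2.

Call an item of Stage 2 \emph{exceptional} if it goes to agent $2$ although $c_1(e)\le\lambda c_2(e)$.
At the end of Stage 1 we have $y_1\ge b$ and $y_2\ge a$.
So, until an exceptional item has been assigned,
\[
y_1\ge b+\lambda(x_2-b)\qquad\text{and}\qquad y_2\ge a+(x_1-a)/\lambda .
\]
As long as the algorithm has not closed, $y_1,y_2<3/5$.
The first inequality then gives $x_2<b+(3/5-b)/\lambda=2/5$.
Thus all assignments up to and including the first exceptional one are safe.

The second inequality, together with $\lambda>1$ and $a\ge1/5$, gives
\[
x_1<a+\lambda\Big(\frac35-a\Big)\le\frac15+\frac{2\lambda}5\le\frac45+b .
\]
The last step is equivalent to $5b^2\le b$, which holds as $0\le b<1/5$.
The first exceptional item $e$ therefore has $c_1(e)>7/5-x_1>3/5-b$.
Once it is assigned, $y_1>3/5$ and the algorithm closes.
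Each item is handled in constant time.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that, as $n$ grows, the optimal competitive ratio for chores with known totals lies between $1+1/\sqrt2-o(1)$ and $9/5+o(1)$.
Disagreement among the agents thus makes the problem strictly harder than semi-online load balancing, but it does not force the ratio up to $2$.

Our bounds do not match, either for large $n$ or for two agents, where the range is now $[15/11,7/5]$.
For $3\le n\le13$ our ratio is no better than $2-1/\lceil(n+1)/2\rceil$, and these cases deserve a separate study.
Our lower bound relies on the algorithm not knowing the shares, so it is also natural to ask whether known shares allow a ratio below $1+1/\sqrt2$ for all $n$.

\end{document}
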